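# Almost complete revivals in every nonresonant quantum many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin 1/2 that has lost its polarization to a suitably prepared reservoir can regain nearly all of it at a chosen time. So far this effect has rested on numerics and on treating the evolution operator as a random matrix. We prove it for every Hamiltonian with rationally independent level spacings, a class that contains generic local Hamiltonians. For any polarization axis and all but an arbitrarily small fraction of times, the polarization returns up to an error $O(N^{-2/3})$, where $N$ is the dimension of the reservoir. Exponentially many orthogonal reservoir states achieve this. If the axis may be chosen, the error can be made exactly zero, for every Hamiltonian and every time.

---

Thermalization leaves room for special states that depart from equilibrium long after reaching it. Dymarsky [1] revived about half of the maximal value of an observable by superposing a nonequilibrium state with its backward-evolved copy. Ermakov and Fine [2] found that a spin 1/2 can do much better. They start with the spin fully polarized and tune the reservoir so that, at time $\tau$, the polarization misses its maximum by only $O(1/N)$. Their evidence for this almost complete revival (ACR) consists of simulations of short chains and an argument that treats $e^{-iH\tau}$ as a random rotation.

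Ermakov [3] extended the construction to other axes and sites. He expects its key assumption to hold under eigenstate thermalization and notes that a proof is missing. Partial bursts from weakly entangled states have since been found numerically [4]. Quantum recurrence [5] gives rigorous revivals, but only at extremely rare times. We know of no proof of ACR at typical times for generic local Hamiltonians.

Here we give such a proof. It assumes nothing about the energy eigenvectors, and so needs neither chaos nor eigenstate thermalization. We then show that freeing the axis makes the revival exact.

Consider a spin 1/2 and a reservoir of dimension $N$. For a lattice of $L$ spins, $N=2^{L-1}$. Fix any axis and call it $z$. Let $P$ project onto the states with the spin up, and let $Q=1-P$. For a normalized initial state $\Phi\in\operatorname{ran}P$,

$$
\langle S_1^z(\tau)\rangle=\tfrac12-\|Qe^{-iH\tau}\Phi\|^2 .
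$$

We call the last term the deficit. Let $t_1\le\dots\le t_N$ be the squared singular values of $Qe^{-iH\tau}P$, viewed as a map from $\operatorname{ran}P$ to $\operatorname{ran}Q$, and put

$$
\mathcal N_\tau(\varepsilon)=\#\{k:t_k<\varepsilon\}.
$$

The corresponding singular vectors span a subspace of dimension $\mathcal N_\tau(\varepsilon)$ in which every state has deficit below $\varepsilon$. Selecting states in this way goes back to Schulman [6]. The $t_k$ encode the principal angles between two subspaces [7], which Vikram has used to study thermalization [8].

For any unitary $U$, the square blocks $QUP$ and $PUQ$ have equal singular values. Indeed, with $W=PUP$, their squares are the eigenvalues of $1-W^\dagger W$ and $1-WW^\dagger$ on $\operatorname{ran}P$.

Let $E_1,\dots,E_{2N}$ be the energies, with multiplicity. Define $r$ so that the differences $E_m-E_1$ span a space of dimension $2N-1-r$ over $\mathbb Q$. Thus $r$ counts the independent resonances $\sum c_mE_m=0$ with integers $c_m$ of zero sum. We call $H$ nonresonant if $r=0$.

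**Theorem 1.** *For every Hamiltonian, every axis and every $0<\varepsilon\le1$:*

*(a) The long-time average of the number of reviving states obeys*
$$
\liminf_{T\to\infty}\frac1T\int_0^T\mathcal N_\tau(\varepsilon)\,d\tau\ \ge\ \frac{N\varepsilon}{55}-r .
$$

*(b) Outside a set of times of upper density at most $C/(N\varepsilon^{3/2})$, where $C=1.2\times10^4$,*
$$
\mathcal N_\tau(\varepsilon)>\frac{N\varepsilon}{440}-r .
$$

Take $r=0$ and $\varepsilon=(K/N)^{2/3}$. Then, for all but a fraction $C/K$ of times, a fully polarized spin can be made to revive with

$$
\langle S_1^z(\tau)\rangle>\tfrac12-(K/N)^{2/3}.
$$

With $\varepsilon=N^{-1/2}$, both the deficit and the fraction of exceptional times are exponentially small in $L$, and this remains true with up to $\sqrt N/440$ resonances. The constants are not optimized.

*Counting the reviving states.*

Work in the energy basis and replace $e^{-iH\tau}$ by $D=\operatorname{diag}(d_1,\dots,d_{2N})$, where $d_m=e^{i\varphi_m}$ and the phases are independent and uniform. Put $B=QDP$, and define $t_k$ and $\mathcal N(\varepsilon)$ from $B$ as above. We write $\mathbb E$ for the average over all phases, $\mathbb E_m$ for the average over $\varphi_m$ alone, and $\partial_m=\partial/\partial\varphi_m$. We first prove that, for every projector $P$ of rank $N$,

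$$
\mathbb E\,\mathcal N(\varepsilon)\ge N\varepsilon/55. \tag{1}
$$

The idea is topological. Each $d_m$ enters $B$ through a term of rank one, so $\det B$ winds zero times or once as $\varphi_m$ goes around the circle. Reversing all phases exchanges these two values. The winding number must therefore jump, and it can do so only where $B$ is singular. Such winding numbers are familiar from the theory of amoebas [9]. The four steps below make the argument quantitative for all $m$ at once.

**Step 1: a smoothed winding number.** Define the $C^1$ functions

$$
\rho(t)=\begin{cases}(2\varepsilon-t)/\varepsilon^2,&t<\varepsilon,\\ 1/t,&t\ge\varepsilon,\end{cases}
\qquad
\chi(t)=1-t\rho(t)=(1-t/\varepsilon)_+^2 .
$$

Let $X=\rho(B^\dagger B)B^\dagger$, extended by zero to the whole space, and set

$$
w_m=d_mX_{mm},\qquad g_m=\mathbb E_m w_m .
$$

If all $t_k\ge\varepsilon$, then $X=B^{-1}$ and $w_m=-i\partial_m\log\det B$. The number $g_m$ is always real, because for $h'=\rho$ we have $\partial_m\operatorname{Tr}h(B^\dagger B)=-2\operatorname{Im}w_m$.

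Write $B=\sum_k s_ku_kv_k^\dagger$, where $s_k=\sqrt{t_k}$ and $\{u_k\}$, $\{v_k\}$ are orthonormal bases of $\operatorname{ran}Q$ and $\operatorname{ran}P$. Put

$$
b_{kl}(m)=d_m\overline{u_k(m)}\,v_l(m).
$$

Then $u_k^\dagger(\partial_mB)v_l=ib_{kl}(m)$ and $w_m=\sum_ks_k\rho(t_k)b_{kk}(m)$.

Let $f[t,t']$ denote the divided difference of $f$, equal to $f'(t)$ when $t=t'$. The derivative formula for a $C^1$ function of a Hermitian matrix [10] gives

$$
v_l^\dagger(\partial_nX)u_k=i\alpha_{kl}\,b_{lk}(n)-i\beta_{kl}\,\overline{b_{kl}(n)},
$$

where $\alpha_{kl}=s_ks_l\,\rho[t_k,t_l]$ and $\beta_{kl}=-\chi[t_k,t_l]$. Hence

$$
\partial_nw_m=i\,(\delta_{mn}w_m+A_{mn}-\Lambda_{mn}), \tag{2}
$$

$$
A_{mn}=\sum_{k,l}\alpha_{kl}\,b_{kl}(m)b_{lk}(n),\qquad
\Lambda_{mn}=\sum_{k,l}\beta_{kl}\,b_{kl}(m)\overline{b_{kl}(n)} .
$$

The matrix $A$ is symmetric and $\Lambda$ is Hermitian, so $\partial_nw_m-\partial_mw_n=2\operatorname{Im}\Lambda_{mn}$. Averaging over $\varphi_m$ removes the second term on the left:

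$$
\partial_ng_m=2\,\mathbb E_m\operatorname{Im}\Lambda_{mn}. \tag{3}
$$

For $n=m$ we use $b_{kl}(m)b_{lk}(m)=b_{kk}(m)b_{ll}(m)$. Equation (2) then becomes

$$
\partial_mw_m=i\,(w_m-w_m^2+e_m), \tag{4}
$$

with

$$
e_m=\sum_{k,l}\gamma_{kl}\,b_{kk}(m)b_{ll}(m)-\Lambda_{mm},\qquad
\gamma_{kl}=s_ks_l\big(\rho[t_k,t_l]+\rho(t_k)\rho(t_l)\big).
$$

**Step 2: only small singular values contribute to $\Lambda$ and $e$.** Call an index $k$ small if $t_k<\varepsilon$, and write $\mathcal N=\mathcal N(\varepsilon)$. Both $\beta_{kl}$ and $\gamma_{kl}$ vanish unless $k$ or $l$ is small. Since $|\chi'|\le2/\varepsilon$, we have $|\beta_{kl}|\le2/\varepsilon$.

If both indices are small, then $\rho[t_k,t_l]=-\varepsilon^{-2}$ and $\varepsilon^{-1}\le\rho\le2\varepsilon^{-1}$, so $0\le\gamma_{kl}\le3/\varepsilon$. If only $k$ is small, then

$$
0\le\gamma_{kl}=\frac{s_ks_l\,\chi(t_k)}{t_l(t_l-t_k)}\le\frac1\varepsilon .
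$$

For any unit vector $x$ and any matrix $G$, the Cauchy–Schwarz inequality gives

$$
\sum_m\Big(\sum_n|x_m\bar x_nG_{mn}|^2\Big)^{1/2}
\le\Big(\sum_n|x_n|^2\sum_m|G_{mn}|^2\Big)^{1/2}\le\|G\| .
$$

The terms of $\Lambda$ with a fixed small $k$ add up to a matrix $x_m\bar x_nG_{mn}$, with $x_m=d_m\overline{u_k(m)}$ and $G=\sum_l\beta_{kl}v_lv_l^\dagger$. Here $\|G\|\le2/\varepsilon$. The remaining terms, grouped by the small index $l$, have the same form with the roles of $\bar u$ and $v$ exchanged. There are $2\mathcal N$ groups, so

$$
\sum_m\Big(\sum_n|\Lambda_{mn}|^2\Big)^{1/2}\le\frac{4\mathcal N}{\varepsilon}. \tag{5}
$$

Next, $\sum_m|b_{kk}(m)|\le1$ and $\sum_l|b_{ll}(m)|\le\sqrt{P_{mm}Q_{mm}}\le\frac12$. The $\gamma$ terms therefore contribute at most $3\mathcal N/\varepsilon$ to $\sum_m|e_m|$. With (5),

$$
\sum_m|e_m|\le\frac{7\mathcal N}{\varepsilon}. \tag{6}
$$

**Step 3: $g_m$ stays away from $1/2$ unless $e_m$ is large.** Fix all phases except $\varphi=\varphi_m$, drop the index $m$, and suppose that $0<g<1$. The function $\psi=\exp(i\int_0^\varphi w)$ equals $e^{ig\varphi}y(\varphi)$, with $y$ periodic and nowhere zero. By (4), $\psi''-i\psi'=-e\psi$. For the Fourier coefficients this reads

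$$
(j+g)(j+g-1)\,\hat y_j=\widehat{(ey)}_j .
$$

Consequently

$$
\max|y|\le\sum_{j\in\mathbb Z}|\hat y_j|
\le\max|y|\;\mathbb E_m|e|\sum_{j\in\mathbb Z}\frac1{|(j+g)(j+g-1)|}.
$$

The terms with $j\ge1$ and $j\le-1$ telescope to $1/g$ and $1/(1-g)$, so the last sum equals $2/[g(1-g)]$. Thus $g(1-g)\le2\,\mathbb E_m|e|$. Since $\min(g,1-g)\le2g(1-g)$,

$$
\tfrac12\le|g_m-\tfrac12|+4\,\mathbb E_m|e_m| . \tag{7}
$$

This inequality is trivial when $g_m\notin(0,1)$, so it always holds.

**Step 4: the mean of $g_m$ is close to $1/2$.** Let $M=P-D^\dagger PD$. Direct multiplication shows that $M^2$ commutes with $P$, and that

$$
PM^2=B^\dagger B,\qquad XD=\rho(M^2)PM,\qquad PM+MP=M^2+M .
$$

Since $w_m=(XD)_{mm}$, it follows that

$$
2\operatorname{Re}w_m-1=\big(M\rho(M^2)\big)_{mm}-\chi(M^2)_{mm}.
$$

Reversing all phases sends $M$ to $-DMD^\dagger$. The first term on the right is therefore odd and has mean zero.

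On $\operatorname{ran}Q$, the operator $M^2$ equals $(PDQ)^\dagger(PDQ)$, whose eigenvalues are again the $t_k$. So $\operatorname{Tr}\chi(M^2)\le2\mathcal N$, and

$$
\sum_m|\mathbb Eg_m-\tfrac12|\le\mathbb E\mathcal N . \tag{8}
$$

To combine the steps, we use the Maurey–Pisier inequality [11]. It states that $\mathbb E|f-\mathbb Ef|\le\sqrt{\pi/2}\;\mathbb E|\nabla f|$ for a function of independent standard Gaussian variables, in any dimension. A uniform phase is a $\sqrt{2\pi}$-Lipschitz function of a Gaussian variable, so for our phases

$$
\mathbb E|f-\mathbb Ef|\le\pi\,\mathbb E|\nabla f| .
$$

With (3) and (5), this gives $\sum_m\mathbb E|g_m-\mathbb Eg_m|\le8\pi\,\mathbb E\mathcal N/\varepsilon$. Now average (7), sum over its $2N$ indices, and use (6) and (8):

$$
N\le\Big(\frac{8\pi}\varepsilon+1+\frac{28}\varepsilon\Big)\mathbb E\mathcal N\le\frac{55}\varepsilon\,\mathbb E\mathcal N .
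$$

This proves (1).

*From the mean to typical times.*

For $0<a<b$, choose a smooth nonincreasing function $\theta$ that equals $1$ on $[0,a]$, vanishes on $[b,\infty)$, and satisfies $|\theta'|\le2/(b-a)$. Then $Y=\sum_k\theta(s_k)$ is a smooth function of the phases, with

$$
\mathcal N(a^2)\le Y\le\mathcal N(b^2).
$$

Changing one phase perturbs $B$ by rank one. By interlacing, every $\mathcal N(x)$ changes by at most $1$, and so does $Y=-\int\theta'(s)\,\mathcal N(s^2)\,ds$. The oscillation $o_m$ of $Y$ in the variable $\varphi_m$ thus satisfies $o_m\le1$. By periodicity, also $o_m\le\pi\,\mathbb E_m|\partial_mY|$. The variance of $Y$ in $\varphi_m$ is therefore at most

$$
o_m^2/4\le(\pi/4)\,\mathbb E_m|\partial_mY| .
$$

Moreover, $\partial_mY=-\sum_k\theta'(s_k)\operatorname{Im}b_{kk}(m)$, so $\sum_m|\partial_mY|\le2\mathcal N(b^2)/(b-a)$. The Efron–Stein inequality [12] bounds the total variance by the sum of the mean one-variable variances. Hence

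$$
\operatorname{Var}Y\le\frac{\pi\,\mathbb E\mathcal N(b^2)}{2(b-a)}. \tag{9}
$$

Put $a_j=\sqrt\varepsilon\,(1-2^{-j-1})$ and $n_j=\mathbb E\mathcal N(a_j^2)$ for $j\ge0$. By (1), $n_j\ge n_0\ge N\varepsilon/220$. Let $p$ be the probability that $\mathcal N(\varepsilon)\le n_0/2$.

Take $a=a_j$ and $b=a_{j+1}$. On the event just defined, $Y\le\mathbb EY/2$. Chebyshev's inequality and (9) give

$$
p\le\frac{8\pi\,2^j\,n_{j+1}}{\sqrt\varepsilon\;n_j^2}.
$$

The numbers $x_j=p\sqrt\varepsilon\,2^{-j}n_j/(16\pi)$ thus obey $x_{j+1}\ge x_j^2$. They also tend to zero, because $n_j\le N$. This forces $x_0<1$, and therefore

$$
\Pr\Big[\mathcal N(\varepsilon)\le\frac{N\varepsilon}{440}\Big]\le p<\frac{3520\,\pi}{N\varepsilon^{3/2}}<\frac C{N\varepsilon^{3/2}}. \tag{10}
$$

It remains to return to the actual evolution. A global phase does not affect $\mathcal N$, so we may set $\varphi_1=0$ and $\varphi_m(\tau)=-(E_m-E_1)\tau$. Choose a set $I$ of $2N-1-r$ indices whose energy differences are rationally independent. By the Kronecker–Weyl theorem, the phases $\varphi_I(\tau)$ equidistribute on their torus.

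Let $\mathcal N^*(\varphi_I)$ be the maximum of $\mathcal N(\varepsilon)$ over the other $r$ phases. Since $\mathcal N^*\ge\mathcal N$, it also obeys (1) and (10). Changing $r$ phases is a perturbation of rank at most $r$, so

$$
\mathcal N_\tau(\varepsilon)\ge\mathcal N^*(\varphi_I(\tau))-r .
$$

Finally, $\mathcal N^*$ is lower semicontinuous. Its lower time average is therefore at least its mean, and the upper density of times spent in a sublevel set is at most the measure of that set. Thus (1) gives part (a), and (10) gives part (b). ∎

*Example: local Hamiltonians.*

Lee, Pilatowsky-Cameo and Choi [13] proved that generic local Hamiltonians are nonresonant. We use their Lemma S1. For each $k$, it provides a spin chain with one-site and nearest-neighbor terms in which two sums of $k$ energies agree only if they contain the same levels.

Let $H_0$ be any Hamiltonian on a ring of $L$ spins, and let $V$ range over all sums of one-site and nearest-neighbor terms. For a nonzero integer vector $c$ of zero sum, define

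$$
F_c(H)=\prod_\sigma\sum_mc_mE_{\sigma(m)},
$$

where $\sigma$ runs over all permutations of the levels. This is a homogeneous polynomial in the entries of $H$. The top-degree part of $V\mapsto F_c(H_0+V)$ is $F_c(V)$, which is not identically zero by the lemma. There are countably many $c$, so $H_0+V$ is nonresonant for almost every $V$.

Hence **every spin chain, after almost any arbitrarily weak perturbation of its local fields and couplings, exhibits ACR along every axis at most times.** In particular, one may take for $H_0$ the chains studied in [2–4].

Some restriction on resonances is necessary. A decoupled spin in a transverse field $h$ has $r\ge N-1$, and its deficit is $\sin^2(h\tau/2)$ for every reservoir state.

In the random-rotation model of [2], the best state does better than either estimate. For a Haar unitary, the $t_k$ have the known density proportional to $\prod_{k<l}(t_k-t_l)^2$ on $[0,1]^N$ [14]. Rescaling gives $\Pr[t_1>x]=(1-x)^{N^2}$. The optimal mean deficit is thus $1/(N^2+1)$, smaller by a factor of order $N$ than that of the construction in [2].

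*Complete revivals.*

An exact revival requires a block of the evolution operator to be singular, which Ref. [3] argued does not happen for nonintegrable Hamiltonians. There are, however, always axes along which it does.

**Theorem 2.** *For every unitary $U$ on $\mathbb C^2\otimes\mathbb C^N$ there are a spin state $|\mathbf n\rangle$ and normalized reservoir states $\Psi,\Psi'$ with*
$$
U\,|\mathbf n\rangle\otimes\Psi=|\mathbf n\rangle\otimes\Psi' .
$$
*Whenever $\mathbf n$ admits such a revival, so does the opposite direction $-\mathbf n$. For almost every $U$ there are exactly $N$ such pairs of directions.*

*Proof.* Write $U=\sum_{i,j\in\{0,1\}}|i\rangle\langle j|\otimes U_{ij}$ and $|\mathbf n\rangle=a|1\rangle+b|0\rangle$. The covector $a\langle0|-b\langle1|$ annihilates exactly the multiples of $|\mathbf n\rangle$. The revival condition is therefore

$$
\big[a^2U_{01}+ab\,(U_{00}-U_{11})-b^2U_{10}\big]\Psi=0 .
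$$

The determinant of this matrix is a homogeneous polynomial of degree $2N$ in $(a,b)$. Either it vanishes identically, or it has $2N$ zeros on the Bloch sphere, counted with multiplicity. Each zero yields a state $\Psi$.

The zeros come in opposite pairs, because the two off-diagonal blocks of $U$ have equal singular values. They are distinct when $U$ is a direct sum of nontrivial spin rotations about $N$ different axes. The discriminant is thus a nonzero analytic function on the connected unitary group, and it vanishes only on a null set. ∎

It was known that every such $U$ maps some product state to a product state [15]. Theorem 2 adds that the spin can return to its original direction. It holds at every time and also for driven systems, but the axis depends on $U$.

*Benchmarking quantum simulators.*

Ref. [2] suggests that observing ACR shows the prepared state to be close to the intended one. Theorem 1 limits this inference. For $r=0$ and $\varepsilon\gg N^{-2/3}$, at most times there are at least of order $N\varepsilon$ orthogonal states that pass the test with accuracy $\varepsilon$. What the test does certify is a subspace: a polarized state with deficit $\eta$ has weight at most $\eta/\varepsilon$ outside the span of the singular vectors with $t_k<\varepsilon$.

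*Delayed disclosure of a secret.*

The protocol of [2] encodes a bit in the sign of the polarization and reads it at time $\tau$ with a small error. Encoding it in a pair $\pm\mathbf n$ from Theorem 2 makes the ideal readout error zero for both bit values. This works for any dynamics and any reservoir size.

To summarize, an exponentially accurate revival along a prescribed axis follows from the absence of resonances alone, and an exact revival along some axis needs no assumption at all. Two questions remain open. First, part (a) of Theorem 1 reaches the scale $\varepsilon\sim1/N$ of [2] on average, but for typical times we have proved only $N^{-2/3}$. Second, the theorem does not bound the length of the time window after which the stated density is attained, and this window may be very long.
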